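\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\AB}{{\mathbb A}}
\newcommand{\CP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Pic{\operatorname{Pic}}

\title{Motivic cycles with boundary on a Humbert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt
\maketitle

\begin{abstract}
Sreekantan constructed indecomposable cycles in $H^3_{\M}(A,\Q(2))$, for $A$ the generic Abelian surface with level $2$ structure, whose boundary lies on one component of a Humbert surface. We give a short proof of his theorem which works for every discriminant. The point is that the square of the universal genus $2$ curve becomes an open subset of affine space once we remove fourteen divisors and divide by the hyperelliptic involution.
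\end{abstract}

\tableofcontents

\section{Introduction}

This paper has one aim, which is to give an elementary proof of the main theorem of \cite{sree22}. That is Theorem 1.1 there, together with the formula for the boundary proved in its Section 4.

\subsection{Motivic cycles.}

We work over $k=\bar{\Q}$ or $\C$. Let $M\subset \AB^3$ be the set of $(\lambda,\mu,t)$ with $0,1,\lambda,\mu,t$ distinct, and let $A_{\eta}$ be the generic fibre of the family of Jacobians of the curves
\begin{equation}\label{curve}
y^2=g(x)(x-t),\qquad g(x)=x(x-1)(x-\lambda)(x-\mu).
\end{equation}
The variety $M$ is the locus of Jacobians in the Siegel modular threefold $S_2(2)$ of full level $2$. Over a component $H$ of a Humbert surface $H_{\Delta}$ the fibres acquire an extra divisor class $\delta_H$, orthogonal to the polarization and well defined up to sign (Section \ref{humbert}).

\begin{thm}\label{main}
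Let $H\subset M$ be a component of $H_{\Delta}$, for any $\Delta$.
\begin{enumerate}[\rm (1)]
\item There is an indecomposable cycle in $H^3_{\M}(A_{\eta},\Q(2))$ which is defined in all the fibres over $M\setminus H$ and has boundary supported precisely on $H$. If $\Delta$ is odd, its boundary is $\delta_H$.
\item If $\Delta$ is even, the boundary $\delta_H$ is attained over a finite extension of $k(M)$. Precisely, there are a smooth variety $S$, a proper, surjective, generically finite map $S\to M$, and an indecomposable cycle on the generic fibre over $S$ with the following properties. It is defined in all the fibres not lying over $H$. Its boundary is $\delta_H$ along every prime divisor of $S$ dominating $H$, and zero along all the others.
\end{enumerate}
\end{thm}

The proof in \cite{sree22} covers the discriminants for which Birkenhake and Wilhelm \cite{biwi} describe the extra class by a rational curve in the Kummer plane. That curve is deformed over the moduli space using enumerative geometry. A cycle is built from it on the Kummer $K3$ surface, and the boundary is found by studying how the curve degenerates. The later papers \cite{sree23,sree24,sree25} use the same method.

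We do not look for any curve. A motivic cycle with boundary $\delta_H$ is a rational equivalence between $\delta_H$ and $0$ on the total space of the family, so it is enough to show that the relevant Chow group is small. Take two points $(x_1,y_1)$ and $(x_2,y_2)$ on the curve \eqref{curve}. The equation
$$\Big(\frac{y_1}{y_2}\Big)^2=\frac{g(x_1)(x_1-t)}{g(x_2)(x_2-t)}$$
can be solved for $t$. Hence $\lambda,\mu,x_1,x_2,y_1/y_2$ are free coordinates on a large open set of such pairs, taken modulo the hyperelliptic involution. An open subset of $\AB^5$ has trivial $CH^2$, and the complement is a union of copies of the universal curve. The theorem follows quickly from this.

\subsection{Remarks on the statement and on earlier work.}

Theorem \ref{main} makes explicit two conventions of \cite{sree22}. First, the threefold is identified there with the space of six lines tangent to a conic, which is $M$. The locus $H_1=S_2(2)\setminus M$ of products is not examined in that proof, and we assert nothing about the boundary along it. Second, the cycle there depends on the choice of a rational curve among finitely many and of a branch at a node, so it is constructed over a finite extension of $k(M)$. We show in Section \ref{complements} that for even $\Delta$ the extension is needed to obtain $\delta_H$, and that the theorem over $k(M)$ is false if $H_1$ is included. The application to Green's functions in \cite{sree22} is not discussed here.

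Detecting indecomposable cycles by their boundary is a standard technique; see Spiess \cite{spie} and \cite{sree01,sree22}. It is also standard to compute the Chow groups of a family by fixing the points and letting the equation vary linearly. Pavic, Shen and Yin \cite{psy} do this for $K3$ surfaces. The closest instance we know is the work of Canning and Larson \cite{cala} on pointed hyperelliptic curves without level structure, which follows Casnati's rationality theorem \cite{casn}. Our contribution is to carry this out with level $2$ structure, moving only one branch point, and to apply it to Humbert surfaces. For part (1) with $\Delta$ even we also use Collino's cycle \cite{coll}.

\subsection{Outline of paper.}

Sections 2 and 3 recall what we need about motivic cycles and Humbert surfaces. The proof is in Section 4. Section 5 is not used in the proof and explains the form of the statement.

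\section{Motivic cohomology and the boundary map.}

All Chow groups and Picard groups have rational coefficients.

\subsection{Cycles and their boundaries.}

For a smooth variety $X$, an element of $H^3_{\M}(X,\Q(2))=CH^2(X,1)$ is represented by a sum $\sum (C_i,f_i)$, where the $C_i$ are prime divisors, the $f_i$ are rational functions on them, and $\sum\div(f_i)=0$. On a surface $A$ over a field $K$, the \emph{decomposable} elements are spanned by the norms of the elements $(C,a)$, where $L/K$ is finite, $C$ is a curve on $A_L$ and $a\in L^*$.

Let $(A,\Theta)$ be a polarised Abelian surface with good reduction $A_0$ at a discrete valuation of $K$. The \emph{boundary} of $\Xi=\sum(C_i,f_i)$ is
$$\partial\Xi=\sum\div_{\bar{C}_i}(f_i)\in\Pic(A_0),$$
where $\bar{C}_i$ is the closure of $C_i$ in the smooth model.

\begin{lem}\label{criterion}
Suppose that $NS(A_{\bar K})$ has rank one. If $\partial\Xi$ is not numerically a multiple of $\Theta$, then $\Xi$ is indecomposable.
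\end{lem}

\begin{proof}
The boundary of the norm of $(C,a)$ is a linear combination of norms of the reductions of $C$ at the places of $L$ above the given one. The curve $C$ is numerically a multiple of $\Theta$, hence so are its reductions.
\end{proof}

\subsection{The localization sequence.}

Let $\A\to S$ be a family of Abelian surfaces over a smooth variety and let $T\subset S$ be a prime divisor. Write $A_T$ for the fibre over the generic point of $T$, and $\partial_T$ for the boundary map at $T$. We use the exact sequence \cite{bloc}
\begin{equation}\label{loc}
H^3_{\M}(\A|_{S\setminus T},\Q(2))\longrightarrow CH^1(\A|_T)\longrightarrow CH^2(\A).
\end{equation}
Concretely, suppose that a cycle $Z$ supported on $\A|_T$ equals $\sum\div(f_i)$ on $\A$. Then $\Xi=\sum(C_i,f_i)$ is a motivic cycle over $S\setminus T$, and $\partial_T\Xi=Z|_{A_T}$. Such a class restricts to every fibre over $S\setminus T$, and it has no boundary along any other prime divisor.

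\section{Humbert surfaces and the extra class.}\label{humbert}

The Humbert surface $H_{\Delta}$ is the locus of $(A,\Theta)$ carrying a class $D\in NS(A)$ with $(D.\Theta)^2-2D^2=\Delta$, where $\Delta>0$. We use the following classical fact; see \cite[Chapter IX]{vdg} or \cite{biwi}. The components of $H_{\Delta}$ are divisors, and the N\'eron--Severi group has rank one at the geometric generic point of $M$ and rank two at the geometric generic point of each component.

Let $H$ be a component and $D$ such a class on its geometric generic fibre. Put $n=D.\Theta$, so that $n\equiv\Delta \pmod 2$. The \emph{extra class} is
$$\delta_H=2D-n\Theta,\qquad \delta_H.\Theta=0,\qquad \delta_H^2=-2\Delta.$$
It spans the orthogonal complement of $\Theta$. So, up to a factor, it is the difference of the two conjugate curves appearing in the boundary formula of \cite{sree22}. The Galois group of $k(H)$ sends $\delta_H$ to $\pm\delta_H$.

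We say that $\delta_H$ is \emph{defined over} an extension $L$ of $k(H)$ if it is fixed by the Galois group of $L$. In that case, averaging a representative over its conjugates and over $[\pm1]$ gives a symmetric $\Q$-divisor over $L$ of class $\delta_H$. We denote this divisor by $\delta_H$ as well.

\begin{lem}\label{odd}
If $\Delta$ is odd, then $\delta_H$ is defined over $k(H)$.
\end{lem}

\begin{proof}
Suppose that $\sigma\delta_H=-\delta_H$, that is, $\sigma D=n\Theta-D$. Let $\phi_D:A_H\to\hat{A}_H$ be the homomorphism attached to $D$. The $2$-torsion points of $A_H\simeq\hat{A}_H$ are rational over $k(H)$, so $\phi_{\sigma D}$ and $\phi_D$ agree on them. Thus $n\phi_{\Theta}-2\phi_D$ kills $A_H[2]$. Since $\phi_{\Theta}$ is an isomorphism, $n$ is even, and so is $\Delta$.
\end{proof}

\section{Construction of the motivic cycles.}

Let $B_0\subset\AB^2$ be the set of $(\lambda,\mu)$ with $0,1,\lambda,\mu$ distinct. Let $B$ be a smooth variety with a morphism to $B_0$, and put
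$$S=M\times_{B_0}B=\{(b,t)\in B\times\AB^1 : g(t)\neq0\}.$$
The main case is $B=B_0$ and $S=M$. Other choices of $B$ are needed only for part (2) of the theorem.

Let $q:\CC\to S$ be the smooth projective curve \eqref{curve}. It has a hyperelliptic involution $\iota$ and six Weierstrass sections, one of which is $\infty$. Let $p:\A\to S$ be its Jacobian, $[0]$ the class of the zero section, and $\Theta$ the image of $\CC$ under $P\mapsto P-\infty$.

\subsection{The Chow group of the universal family.}

\begin{prop}\label{chow}
Every class in $CH^2(\A)$ which is invariant under $[-1]$ has the form
$$c\,[0]+\Theta\cdot p^*\beta+p^*\alpha,\qquad c\in\Q,\quad \beta\in CH^1(S),\quad \alpha\in CH^2(S).$$
\end{prop}

\begin{proof}
Let $R\subset CH^2(\A)$ be the space of classes of this form. Let $\iota$ act diagonally on $Y=\CC\times_S\CC$. The map
$$d:Y\to\A,\qquad (P_1,P_2)\mapsto P_1-P_2$$
is proper and generically of degree $2$, and $d\circ\iota=-d$. Since $d_*d^*=2$, it suffices to show that $d_*\xi\in R$ for every $\iota$-invariant $\xi\in CH^2(Y)$.

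\emph{The open part.} Let $U\subset Y$ be the set where $x_1\neq x_2$ and neither point is a Weierstrass point. On $U$ put
$$z=\frac{y_1}{y_2},\qquad r=z^2\,\frac{g(x_2)}{g(x_1)}.$$
Then $r=(x_1-t)/(x_2-t)$. Hence $r\neq1$ and
\begin{equation}\label{solve}
t=\frac{x_1-rx_2}{1-r}.
\end{equation}
Conversely, on $B\times\AB^3$ with coordinates $(b,x_1,x_2,z)$, define $r$ and $t$ by these formulas. Let $V$ be the open set where
$$z(x_1-x_2)g(x_1)g(x_2)\neq0,\qquad r\neq1,\qquad g(t)\neq0.$$
On $V$ the function $x_2-t=(x_2-x_1)/(1-r)$ is a unit, and $x_1-t=r(x_2-t)$. So if $y_2^2=g(x_2)(x_2-t)$, then $y_1=zy_2$ satisfies $y_1^2=g(x_1)(x_1-t)$. This identifies $U$ with the \'etale double cover $\pi:U\to V$ given by $y_2^2=g(x_2)(x_2-t)$, whose involution is $\iota$.

As $\xi$ is invariant, $\xi|_U=\frac12\pi^*\pi_*(\xi|_U)$ comes from $CH^2(V)$. The maps
$$CH^2(B)\to CH^2(B\times\AB^3)\to CH^2(V)$$
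are surjective \cite[Propositions 1.8 and 1.9]{fult}. Classes pulled back from $B$ are sent by $d_*$ into $p^*CH^2(S)\subset R$. After subtracting such a class, we may assume that $\xi$ is supported on $Y\setminus U$.

\emph{The complement.} The set $Y\setminus U$ is the union of fourteen copies of $\CC$, embedded $\iota$-equivariantly by
$$P\mapsto (P,P),\quad (P,\iota P),\quad (P,W),\quad (W,P),$$
where $W$ runs through the Weierstrass sections. Averaging over $\iota$, we can write $\xi$ as a sum of push-forwards of $\iota$-invariant divisor classes on these copies. On each copy, $d$ restricts to one of the maps $j:\CC\to\A$ given by
$$P\mapsto 0,\quad 2(P-\infty),\quad P-W,\quad W-P.$$
Each of these takes some Weierstrass section $W'$ to the zero section.

An invariant divisor class on $\CC$ is pulled back from $\CC/\iota=\CP^1\times S$. It therefore has the form $c[W']+q^*\beta$, and its image under $j_*$ is
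$$c\,[0]+j_*[\CC]\cdot p^*\beta.$$
The divisor $j_*[\CC]$ is symmetric. On the generic fibre it is algebraically equivalent to $0$, $4\Theta$ or $\Theta$. A symmetric line bundle which is algebraically trivial has order at most $2$. Hence $j_*[\CC]\in\Q\Theta+p^*CH^1(S)$, and the image lies in $R$.
\end{proof}

\subsection{Cycles with a given boundary.}

\begin{thm}\label{boundary}
Let $T\subset S$ be a prime divisor and let $\delta$ be a symmetric $\Q$-divisor on $A_T$ with $\delta.\Theta=0$. Then there is a cycle $\Xi\in H^3_{\M}(\A|_{S\setminus T},\Q(2))$ with $\partial_T\Xi=\delta$.
\end{thm}

\begin{proof}
Let $\DD$ be the closure of $\delta$ in $\A$, a symmetric cycle of codimension $2$. By Proposition \ref{chow},
$$\DD=c\,[0]+\Theta\cdot p^*\beta+p^*\alpha\quad\text{in } CH^2(\A).$$
Taking degrees on the generic fibre gives $c=0$. If $S=M$, then $\alpha$ and $\beta$ vanish because $M$ is open in $\AB^3$. So $\DD=0$ in $CH^2(\A)$, and \eqref{loc} gives $\Xi$.

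For general $S$, multiply the equation by $\Theta$ and apply $p_*$. This gives $2\beta=(\delta.\Theta)[T]=0$, so $\DD=p^*\alpha$. Pulling back by the zero section over $S\setminus T$ shows that $\alpha$ vanishes on $S\setminus T$. Hence $\alpha$ is represented by a cycle supported on $T$. The cycle $\DD-p^*\alpha$ is then supported on $\A|_T$ and is zero in $CH^2(\A)$. It restricts to $\delta$ on $A_T$, since $\alpha$ has codimension $2$ in $S$. Again \eqref{loc} gives $\Xi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

\emph{Odd $\Delta$.} By Lemma \ref{odd} we can apply Theorem \ref{boundary} with $S=M$, $T=H$ and $\delta=\delta_H$. The resulting cycle is indecomposable by Lemma \ref{criterion}.

\medskip
\emph{Even $\Delta$, part (2).} The family \eqref{curve} is symmetric in $\lambda,\mu,t$, so we may assume that the equation of $H$ involves $t$. Then $k(H)$ is finite over $k(B_0)$. Choose an extension $L/k(H)$ of degree at most $2$ over which $\delta_H$ is defined, and a finite Galois extension $F/k(B_0)$ containing $L$. Let $B$ be a desingularization of the normalization of $B_0$ in $F$. Then $S=M\times_{B_0}B$ is smooth, and $S\to M$ is proper, surjective and generically finite.

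The prime divisors $T$ of $S$ dominating $H$ correspond to the factors of $k(H)\otimes_{k(B_0)}F$. Since $F$ is Galois, every factor is a copy of $F$, and the embedding of $k(H)$ in it extends to $L$. So $\delta_H$ is defined over each $k(T)$. Apply Theorem \ref{boundary} to each $T$ and add the resulting cycles. The sum has the required boundary, and it is indecomposable by Lemma \ref{criterion}.

\medskip
\emph{Even $\Delta$, part (1).} Here only the support of the boundary is prescribed, and it is enough to modify Collino's cycle \cite{coll}. Let $W$ be the Weierstrass section $x=0$, and let $\Theta'$ be the image of $\CC$ under $P\mapsto P-W$. We have $\div(x)=2W-2\infty$ on $\CC$, and $W-\infty$ has order $2$. Therefore
$$\Xi_0=(\Theta,x)+(\Theta',x)$$
is a motivic cycle over the whole of $M$. If $h$ is an irreducible equation for $H$ in $\AB^3$, then $\Xi_0+(\Theta,h)$ is defined over $M\setminus H$ and has boundary $\Theta$ along $H$. It is indecomposable because $\Xi_0$ is.

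The last fact is due to Collino, and we recall the argument by degeneration (compare \cite{sree01}). Put $\lambda=\epsilon^2$ and $\mu=\epsilon^2\nu$. At $\epsilon=0$ the stable reduction of the curve is the union of two elliptic curves
\begin{align*}
E_1&:\ (y/x)^2=x(x-1)(x-t),\\
E_2&:\ (y/\epsilon^3)^2=tX(X-1)(X-\nu),\qquad X=x/\epsilon^2.
\end{align*}
The Jacobian has good reduction $E_1\times E_2$, and $\Theta$ and $\Theta'$ reduce to translates of $E_1+E_2$. The function $x$ has order $0$ along $E_1$ and order $2$ along $E_2$. So the boundary of $\Xi_0$ at $\epsilon=0$ is numerically $4E_2$, and Lemma \ref{criterion} applies. \qed

\section{Complements.}\label{complements}

We end by justifying the remarks on the statement made in the introduction. Call a component $H$ of $H_{\Delta}$ \emph{primitive} if the class $D$ generates $NS/\ZZ\Theta$ at its geometric generic point. Along a component of $H_1$ the surface $A_{\eta}$ has potentially good reduction, and the boundary there is computed after a finite extension.

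\begin{prop}
Let $\Delta$ be even and let $H\subset M$ be a primitive component of $H_{\Delta}$. Let $\Xi\in H^3_{\M}(A_{\eta},\Q(2))$ be a cycle over $k(M)$.
\begin{enumerate}[\rm (1)]
\item The class $\delta_H$ is not defined over $k(H)$. Hence $\partial_H\Xi$ is numerically a multiple of $\Theta$.
\item If the boundary of $\Xi$ vanishes along every other prime divisor of $S_2(2)$, including the components of $H_1$, then $\partial_H\Xi$ is numerically trivial.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $k=\C$.

(1) Write $\Delta=4m$. By Humbert's lemma \cite[Chapter IX]{vdg}, the primitive components of $H_{\Delta}$ are permuted transitively by $Sp_4(\ZZ)$. So we may take $H$ to come from the connected locus $\tau_{22}=m\tau_{11}$ in the Siegel upper half space. Over this locus $\delta_H$ corresponds to $\pm2\rho$, where $\rho$ is the endomorphism $\left(\begin{smallmatrix}0&1\\ m&0\end{smallmatrix}\right)$ of $\C^2/(\ZZ^2+\tau\ZZ^2)$.

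Let $e=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The element $\left(\begin{smallmatrix}e&0\\0&e\end{smallmatrix}\right)$ of $\Gamma(2)$ changes the sign of $\tau_{12}$, so it preserves the locus. It carries $\rho$ to $e\rho e=-\rho$. The locus remains connected when a proper analytic subset is removed. Hence the monodromy over every dense Zariski open subset of $H$ takes $\delta_H$ to $-\delta_H$.

(2) By (1), $\partial_H\Xi$ is numerically $c\,\Theta$ for some $c\in\Q$. The push-forward of $\Xi\cdot\Theta$ to $\eta$ is an element $f$ of $H^1_{\M}(\eta,\Q(1))=\C(M)^*\otimes\Q$. Boundaries commute with push-forward and with multiplication by $\Theta$. So $\ord_H(f)=2c$, and $f$ has order $0$ along every other prime divisor of $S_2(2)$. If $c\neq0$, some power of $f$ is a non-constant regular function on the normal variety $S_2(2)$. This is impossible by Koecher's principle, since Siegel modular forms of degree $2$ and weight $0$ are constant.
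\end{proof}

\end{document}
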